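\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}
\usepackage{times}

\newcommand{\pf}{\par\smallskip\noindent{\it Proof: }}
\newcommand{\pff}{\hfill$\square$\par\smallskip}
\newcommand{\N}{\mathbb N}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\B}{\mathcal B}
\newcommand{\St}{\mathcal S}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{ques}[prop]{Question}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\title{Sequential minimality, tightness and subsequences of basic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a reflexive Banach space with a $1$-unconditional basis which is sequentially minimal, although each of its basic sequences has a subsequence which is not subsequentially minimal. This answers a question of Ferenczi and Rosendal in the negative.

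Up to passing to subsequences and enlarging ranges, the space is tight by range, which is the property opposed to sequential minimality in their fourth dichotomy.
\end{abstract}

W.T. Gowers \cite{G2} proposed to classify Banach spaces, up to passing to subspaces, by the isomorphisms which exist between their subspaces. At one end of his list are the {\em minimal} spaces, which embed into all of their subspaces. A much weaker property is {\em quasi-minimality}: any two subspaces have isomorphic further subspaces.

An intermediate notion was studied by D. Kutzarova, D. Leung, A. Manoussakis and W.-K. Tang \cite{KLMT}. A basic sequence $(x_n)$ is {\em subsequentially minimal} if every subspace of $[x_n]$ contains an isomorphic copy of the span of a subsequence of $(x_n)$. Its hereditary version is due to V. Ferenczi and C. Rosendal \cite{FR}. A space $X$ with a basis is {\em sequentially minimal} if every block subspace contains a block sequence $(x_n)$ such that every subspace of $X$ contains a copy of the span of a subsequence of $(x_n)$. The basis $(e_n)$ is {\em tight by range} if no block subspace $[z_k]$ embeds into $[e_n: n\notin\bigcup_{k\in N}\ran z_k]$, for any infinite $N\subset\N$. By the fourth dichotomy of \cite{FR}, every Banach space has a subspace with a basis which is either tight by range or sequentially minimal, and the two properties exclude each other.

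\medskip

The definition of sequential minimality gives no control over which subsequence is found in a given subspace. One of the problems listed at the end of \cite{FR} asks whether such control can be gained: {\em does a sequentially minimal space have a block basis all of whose subsequences are subsequentially minimal?}

The answer is clearly positive for a minimal space. It is also positive for Tsirelson's space, which has no minimal subspace, because intertwined normalized block sequences in that space are equivalent \cite{CJT}. Since \cite{FR}, sequential minimality has been established for classes of modified mixed Tsirelson spaces \cite{KMP}, for a subspace of a version of the Gowers--Maurey space \cite{FS}, and for a hereditarily indecomposable space of S. Argyros and P. Motakis \cite{AM}. On the other side of the dichotomy, Argyros, Manoussakis and A. Pelczar-Barwacz \cite{AMP} built a quasi-minimal space with an unconditional basis which is tight by range. To our knowledge the question itself has remained open.

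\medskip

We show that the answer is negative (Theorem \ref{main}). Our space is sequentially minimal, and yet each of its block sequences has a subsequence $(z_k)$ which behaves as in a space tight by range, once $\ran z_k$ is replaced by a suitable larger interval.

Much of the framework is classical. We use averages and rapidly increasing sequences, which come from T. Schlumprecht \cite{S} and from Gowers and B. Maurey \cite{GM}, in the mixed Tsirelson setting of \cite{AD}. The coding of special functionals goes back to Maurey and H. Rosenthal \cite{MR}, and its use to tell disjoint sequences apart in an unconditional space to Gowers \cite{G1}. The $\ell_2$-sum over the weights is taken from E. Odell and Schlumprecht \cite{OS}.

To these we add a second coding. In \cite{G1}, a term of a special functional has to lie on the set named by the code. Here it may leave that set, at a small cost, by moving inside the intervals of a sequence $C_1<C_2<\cdots$. The part which moves inside $C_k$ must carry a weight which encodes $C_1,\ldots,C_{k-1}$. As a result, two sequences $(x_k)$ and $(y_k)$ can be made equivalent if the weight of their $k$-th terms records where the earlier terms of {\em both} were placed. This can be arranged in any two subspaces. A sparse sequence which is fixed beforehand, however, has recorded too little, and we can find a subspace lying outside everything it has recorded.

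\medskip

The space is defined in the first section, and the norm estimates are proved in the second. The third section establishes sequential minimality. The fourth, which uses the third only in its concluding arguments, deals with subsequences.

\medskip

Our notation is as follows. Spaces are real, subspaces are closed and infinite dimensional, and $\N=\{1,2,\ldots\}$. The unit vector basis of $c_{00}$ is $(e_n)$, with biorthogonal functionals $(e_n^*)$. The range $\ran x$ of $x\in c_{00}$ is the least interval containing $\supp x$. We write $x<y$ if $\max\supp x<\min\supp y$, and similarly for finite sets. All the functionals $f=\sum f_ne_n^*$ that we use have finite support and non-negative coordinates, and for $x=\sum x_ne_n$ we put
$$f(x)=\sum_n f_n|x_n|.$$
This expression is subadditive in $x$, and additive on disjointly supported vectors.

We use three standard facts from \cite{LT}. Every subspace of a space with a basis contains an isomorphic copy of a block subspace. A seminormalized weakly null sequence in such a space has a subsequence equivalent to a block sequence. A space with an unconditional basis which contains neither $c_0$ nor $\ell_1$ is reflexive.

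\section{A space normed by anchored functionals.}

\begin{theo}\label{main}
There is a reflexive Banach space $X$, with a normalized $1$-unconditional basis $(e_n)$, which has the following properties.

(a) $X$ is sequentially minimal.

(b) Every block sequence has a subsequence $(z_k)$ for which there are successive finite intervals $I_k\supset\ran z_k$ such that, for every infinite $N\subset\N$, the space $[z_k]_{k\in N}$ does not embed into $[e_n: n\notin\bigcup_{k\in N}I_k]$.

(c) Every basic sequence in $X$ has a subsequence none of whose subsequences is subsequentially minimal.
\end{theo}

We begin with the parameters. Let
$$m_1=64,\qquad Q_j=m_j^{m_j},\qquad n_j=Q_j^{10},\qquad m_{j+1}=n_j^3 .$$
Then $2^j\le m_j$, and
\begin{equation}\label{growth}
\sum_{i\ge j}\frac1{m_i}\le\frac2{m_j},\qquad 1+\sum_{i<j}n_i\le\prod_{i<j}(n_i+1)\le m_j .
\end{equation}
For an integer $r\ge0$ put $\lambda(j,r)=2^j/((2^j+r)m_j)$. Thus $\lambda(j,r)\le\lambda(j,0)=1/m_j$, and
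\begin{equation}\label{lambda}
(r+1)\lambda(j,r)\le \frac{2^j}{m_j}\le1,\qquad \lambda(j,r+1)\ge(1-2^{-j})\lambda(j,r).
\end{equation}
An index $j\in\N$ is {\em special} if it is divisible by $3$, and {\em regular} otherwise.

A {\em chain} is a finite, possibly empty, sequence $C_1<\cdots<C_k$ of non-empty finite intervals of $\N$, called its {\em cells}. Fix an injection $\rho$ from the set of chains into $3\N+2$ such that
$$\rho(C_1,\ldots,C_k)>\max C_k\quad\hbox{and}\quad \rho(C_1,\ldots,C_k)>\rho(C_1,\ldots,C_{k-1}).$$
The {\em index} of the cell $C_h$ of a chain is $\ind C_h=\rho(C_1,\ldots,C_{h-1})$. A cell is always considered together with the chain it belongs to.

Fix also an injection $\sigma$ into $3\N+1$, defined on the tuples $(l;A_1,\ldots,A_i)$ in which $l$ is special, $i\ge0$ and the $A_h$ are finite subsets of $\N$. We require that $\sigma(l;A_1,\ldots,A_i)>l$. The values of $\rho$ and of $\sigma$ form disjoint sets of regular indices.

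\medskip

By a {\em tree} we mean a finite rooted tree each of whose nodes is of one of the four kinds below. Every node determines a functional. The same letter denotes the node, the subtree rooted at it, and this functional.
\begin{itemize}
\item A {\em leaf} has a position $q\in\N$. Its functional is $e_q^*$.
\item A {\em regular node} $\alpha$ has a regular index $j$, an integer {\em grade} $r\ge0$, and children $\gamma_1<\cdots<\gamma_d$, where $1\le d\le(r+1)n_j$. Its {\em factor} is $\lambda_\alpha=\lambda(j,r)$, and $\alpha=\lambda_\alpha\sum_s\gamma_s$.
\item A {\em special node} $\alpha$ has a special index $j$ and children $\gamma_1<\cdots<\gamma_d$, where $1\le d\le n_j$. Its factor is $\lambda_\alpha=1/m_j$, and $\alpha=\lambda_\alpha\sum_s\gamma_s$.
\item A {\em mixing node} $\alpha$ has children $\gamma_s$ which are either all regular or all special, and which have distinct indices. Their supports may overlap. It comes with numbers $a_s>0$ such that $\sum a_s^2\le1$, and $\alpha=\sum_s a_s\gamma_s$.
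\end{itemize}
Regular and special nodes are called {\em weighted}. By (\ref{lambda}), a weighted node $\alpha$ of index $j$ with $d$ children satisfies
\begin{equation}\label{factor}
\lambda_\alpha\le 1/m_j,\qquad d\lambda_\alpha\le n_j .
\end{equation}
A tree $f$ which is not a leaf has a {\em top decomposition} $f=\sum_i a_i\varphi_i$, where $\varphi_i$ is weighted of index $i$. If the root is weighted, this sum has one term, with $a_i=1$.

A node is counted among its own ancestors; its other ancestors are {\em proper}. The {\em coefficient} $c(\alpha)$ of a node is the product of the numbers $\lambda$ and $a_s$ met on the edges from the root down to $\alpha$. So $f$ is the sum of $c(\ell)\ell$ over its leaves $\ell$, and $\supp f$ is the set of positions of the leaves.

A set of nodes is {\em stacked} if, for every weighted node $\alpha$, its members strictly below $\alpha$ all lie in the subtree of a single child of $\alpha$. For example, the nodes whose range contains a given integer form a stacked set, since the children of a weighted node have disjoint ranges.

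\begin{lemm}\label{stack}
If $\St$ is a stacked set of weighted nodes which have the same index, then $\sum_{\alpha\in\St}c(\alpha)\le2$.
\end{lemm}

\pf We use induction on the height. In the top decomposition, at most one $\varphi_i$ belongs to $\St$, and it contributes at most $1$. The members strictly below $\varphi_i$ contribute at most $2/m_i$. Finally $1+\sum_i2/m_i\le2$. \pff

\begin{defi}\label{anchor}
Let $\psi$ be a tree whose root is regular of grade $r$, and let $A\subset\N$ be finite. We say that $\psi$ is {\em anchored to $A$} if there are $r$ chains and, for each cell $C$ of each of them, a stacked set $\St(C)$ of nodes of $\psi$ of index $\ind C$, possibly empty, with the following property.

For a leaf $\ell$, let $V(\ell)$ be the union of the cells $C$ such that $\St(C)$ contains an ancestor of $\ell$. Then for every leaf $\ell$ of $\psi$, some interval contained in $A\cup V(\ell)$ contains both the position of $\ell$ and a point of $A$.
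\end{defi}

We say that $C$ is {\em attached} to the members of $\St(C)$. When $r=0$, being anchored to $A$ just means that $\supp\psi\subset A$.

\begin{defi}\label{form}
A tree is a {\em form} if every special node $\alpha$ in it, of index $l$ say, satisfies the following two conditions.

(F1) All weighted proper ancestors of $\alpha$ have index less than $l$.

(F2) There are finite sets $A_1,\ldots,A_{n_l}$, called a {\em code} of $\alpha$, and a set $I\subset\{1,\ldots,n_l\}$, such that the children of $\alpha$ can be listed as $(\psi_i)_{i\in I}$, where $\psi_i$ is regular of index $\sigma(l;A_1,\ldots,A_{i-1})$ and is anchored to $A_i$.
\end{defi}

The subtree at any node of a form is a form. If we delete some, but not all, of the leaves of a form, and then the nodes with no remaining leaf below them, we again get a form. Indeed each remaining leaf keeps its ancestors and the cells attached to them. Hence forms may be restricted to arbitrary sets which meet their support.

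By induction, the coordinates of a tree are at most $1$: they are at most $1/m_j$ at a weighted node of index $j$, and at most $\sum_j1/m_j$ at a mixing node. So
$$\norm{x}=\sup\{f(x): f\hbox{ is a form}\}$$
is a norm on $c_{00}$. We let $X$ be the completion, in which $(e_n)$ is a normalized $1$-unconditional basis. Let $\omega_j(x)$ be the supremum of $f(x)$ over the forms whose root is weighted of index $j$. The definition of mixing nodes gives
\begin{equation}\label{implicit}
\norm{x}=\max\Big\{\norm{x}_\infty,\ \Big(\sum_{j\ {\rm regular}}\omega_j(x)^2\Big)^{1/2},\ \Big(\sum_{j\ {\rm special}}\omega_j(x)^2\Big)^{1/2}\Big\}.
\end{equation}

Because of (F1), the usual lower estimate needs a short argument.

\begin{lemm}\label{lower}
If $j$ is regular and $x_1<\cdots<x_{n_j}$, then $\norm{\sum_t x_t}\ge m_j^{-2}\sum_t\norm{x_t}$.
\end{lemm}

\pf Fix $x\in c_{00}$ and a special index $l$, and let $f$ be a form with no special node of index less than $l$. For each special node $\varphi$ of index $l$, let $\alpha$ be the parent of $\varphi$ if this is a mixing node, and let $\alpha=\varphi$ otherwise. By (F1), these nodes $\alpha$ have no special proper ancestor, and none of them lies below another. Each is the root or a child of a regular node.

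Each $\alpha$ is a combination, with coefficients at most $1$, of at most $n_l+1$ forms having no special node of index $\le l$. These are the children of $\varphi$, and what is left of the mixing node when $\varphi$ is removed. Replace $\alpha$ by the one which is largest on $x$. We obtain a form $f'$ with no special node of index $\le l$, and $f(x)\le(n_l+1)f'(x)$.

Do this for all special $l<j$ in increasing order. By (\ref{growth}), the forms all of whose special nodes have index greater than $j$ norm $x$ up to the factor $m_j$. Choose such a form for each $x_t$ and restrict it to $\supp x_t$. These forms are the children of a form with regular root of index $j$ and grade $0$, which gives the estimate. \pff

\section{Rapid sequences and exact vectors.}

Whenever an index $j$ is fixed in this section, we write $m=m_j$, $n=n_j$ and $Q=Q_j$. Note that
\begin{equation}\label{room}
9Q^3\sqrt n\le n/m^2 .
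\end{equation}

\begin{defi}
Non-zero vectors $v_1<\cdots<v_n$ of norm at most $1$ form a {\em $j$-rapid sequence} if there are pairwise disjoint sets $G_1,\ldots,G_n\subset\N$ such that, for all $t$,
$$\Big(\sum_{i>j,\ i\notin G_t}\omega_i(v_t)^2\Big)^{1/2}\le m^{-2}.$$
\end{defi}

Given such a sequence, we put $v=\sum_tv_t$ and fix points $\xi_t\in\supp v_t$. For a tree $f$, let $\nu(f)$ be the number of $t$ with $\xi_t\in\ran f$. Then $\ran f$ meets the supports of at most $\nu(f)+2$ of the $v_t$.

\begin{lemm}\label{rapid}
Let $(v_t)$ be $j$-rapid. Every form $f$ has a set $B(f)$ of nodes of index $j$, whose weighted proper ancestors all have index less than $j$, such that
\begin{equation}\label{basic}
f(v)\le\sum_{\beta\in B(f)}c(\beta)\beta(v)+\frac{3\nu(f)}{m^2}+2Q\sqrt n .
\end{equation}
Moreover $\sum_{\beta\in B(f)}c(\beta)\le Q$, and each integer is in the range of at most $Q$ members of $B(f)$.
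\end{lemm}

\pf For $h\ge0$, let $B_h(f)$ be the set of nodes of index $j$ which have fewer than $h$ weighted proper ancestors, all of index less than $j$. We prove by induction on $h$ that
$$f(v)\le\sum_{\beta\in B_h(f)}c(\beta)\beta(v)+(2^{-h}+2m^{-2})\nu(f)+2m^h\sqrt n,$$
and that the last two assertions hold for $B_h(f)$, with $m^h$ in place of $Q$. The case $h=m$ gives the lemma.

For $h=0$ we use $f(v)\le\nu(f)+2$. If $f$ is a leaf, then $f(v)\le1$. So let $h\ge1$, and let $f=\sum a_i\varphi_i$ be the top decomposition.

First consider the terms with $i>j$. By the Cauchy--Schwarz inequality and (\ref{implicit}),
$$\sum_{i>j}a_i\varphi_i(v_t)\le m^{-2}+\Big(\sum_{i\in G_t}a_i^2\Big)^{1/2}.$$
We sum over those $t$ for which $\supp v_t$ meets $\ran f$. As the $G_t$ are disjoint, these terms contribute at most $m^{-2}\nu(f)+1+\sqrt n$.

The node $\varphi_j$, if present, belongs to $B_h(f)$. The other members of $B_h(f)$ are those of the sets $B_{h-1}(\gamma)$, where $\gamma$ is a child of some $\varphi_i$ with $i<j$. Apply the induction hypothesis to these $\gamma$. For fixed $i$ we have $\sum_\gamma\nu(\gamma)\le\nu(f)$. So by (\ref{growth}) and (\ref{factor}) the terms with $i<j$ contribute, besides their part of the sum over $B_h(f)$, at most
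$$\tfrac12(2^{-h+1}+2m^{-2})\nu(f)+(m-1)\,2m^{h-1}\sqrt n .$$
Adding the contributions proves the inequality. In the same way, both the sum of the coefficients and the number of members over a given integer are at most $1+(m-1)m^{h-1}\le m^h$. \pff

An {\em $M$-average} is a sum $w$ of $M$ successive vectors, each of norm at most $1/M$. Let $\varphi$ be a form with weighted root of index $i$ and with $d$ children. There are at most $M+d$ pairs consisting of a child and a summand of $w$ whose ranges meet. Hence, by (\ref{factor}),
\begin{equation}\label{average}
\varphi(w)\le\lambda_\varphi\frac{M+d}M\le\lambda_\varphi+\frac{n_i}M .
\end{equation}

\begin{defi}
Let $j$ be regular. A vector $x$ is {\em $j$-flat} if $x=\frac mn\sum_{t=1}^nv_t$, where $(v_t)$ is $j$-rapid and each $v_t$ is an $M_t$-average with $M_t\ge nm^2$. It is {\em $j$-exact} if, in addition, there is a form $g$ with regular root of index $j$ and grade $0$ such that $\supp g\subset\supp x$ and $g(x)\ge1/8$. We call $g$ a {\em witness} for $x$.
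\end{defi}

\begin{lemm}\label{flat}
Let $x$ be $j$-flat.

(a) $\norm x\le4$.

(b) For $l<j$, we have $\big(\sum_{i>l,\ i\ne j}\omega_i(x)^2\big)^{1/2}\le8/m_{l+1}$.

(c) For every form $f$ there are $\xi\in\supp x$ and a set $\B$ of nodes of $f$ of index $j$ such that
$$f(x)\le m\sum_{\beta\in\B}c(\beta)\lambda_\beta+\frac{13}m ,$$
and such that every $\beta\in\B$ has the following three properties.
\begin{itemize}
\item[(i)] $\xi\in\ran\beta$.
\item[(ii)] The weighted proper ancestors of $\beta$ have index less than $j$.
\item[(iii)] If a regular proper ancestor of $\beta$ has grade $r$, then more than $2r$ children of $\beta$ have supports meeting $\supp x$.
\end{itemize}
\end{lemm}

\pf Write $x=\frac mnv$ as in the definition, and let $f$ be a form. By (\ref{average}), each $\beta\in B(f)$ satisfies $\beta(v)\le(\lambda_\beta+m^{-2})(\nu(\beta)+2)$. For $B'\subset B(f)$, let $B'_t$ be the set of members of $B'$ whose range contains $\xi_t$. This set is stacked, so Lemmas \ref{stack} and \ref{rapid} give
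\begin{equation}\label{columns}
\sum_{\beta\in B'}c(\beta)\beta(v)\le\sum_{t:\ \xi_t\in\ran f}\Big(\sum_{\beta\in B'_t}c(\beta)\lambda_\beta+\frac2{m^2}\Big)+Q .
\end{equation}
The inner sums are at most $2/m$. Taking $B'=B(f)$ and using (\ref{basic}), we get
\begin{equation}\label{local}
f(v)\le\frac{3\nu(f)}m+3Q\sqrt n\qquad\hbox{for every form }f .
\end{equation}
With (\ref{room}), this proves (a).

For $i<j$, apply (\ref{local}) to the children of a root of index $i$. By (\ref{factor}),
$$\omega_i(x)\le\frac3{m_i}+\frac{3n_iQm}{\sqrt n}\le\frac4{m_i}.$$
Since $(v_t)$ is $j$-rapid, and $\sum_i\omega_i(v_t)^2\le2$ by (\ref{implicit}), we also have
$$\Big(\sum_{i>j}\omega_i(x)^2\Big)^{1/2}\le\frac mn\Big(\frac n{m^2}+\sqrt{2n}\Big)\le\frac2m .$$
Now (b) follows from (\ref{growth}).

For (c), put $T=mQ$. Let $B''$ be the set of $\beta\in B(f)$ having at most $2T$ children whose supports meet $\supp x$. Applying (\ref{local}) to those children gives $\beta(v)\le3\nu(\beta)/m^2+6Q^2\sqrt n$. By Lemma \ref{stack} we have $\sum_{\beta\in B''}c(\beta)\nu(\beta)\le2n$, so
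$$\sum_{\beta\in B''}c(\beta)\beta(v)\le\frac{6n}{m^2}+6Q^3\sqrt n .$$
Apply (\ref{columns}) to $B'=B(f)\setminus B''$. For each $t$, the members of $B'_t$ with $c(\beta)<1/T$ contribute at most $Q/(Tm)=m^{-2}$ to the inner sum. Choose $t$ for which the contribution of the other members of $B'_t$ is largest. Let $\B$ be the set of these members, and let $\xi=\xi_t$. By (\ref{basic}) and (\ref{room}),
$$f(v)\le n\sum_{\beta\in\B}c(\beta)\lambda_\beta+\frac{12n}{m^2}+9Q^3\sqrt n\le n\sum_{\beta\in\B}c(\beta)\lambda_\beta+\frac{13n}{m^2}.$$
This is the required inequality, and (i) and (ii) are clear. If $\beta\in\B$ has a regular proper ancestor of grade $r$, then $1/T\le c(\beta)\le1/(r+1)$ by (\ref{lambda}). So $r<T$, and (iii) holds because $\beta\notin B''$. \pff

Exact vectors exist in every block subspace. In the last section we shall need to know that their coefficients can be fixed before their location is chosen.

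\begin{lemm}\label{pattern}
Let $(y_k)$ and $(z_k)$ be normalized block sequences, and let $\kappa\ge1$ be such that $\norm{\sum a_kz_k}\le\kappa\norm{\sum a_ky_k}$ for all $(a_k)\in c_{00}$. After passing to a common subsequence, the following holds. For every regular $j$ there are $a_1,\ldots,a_L>0$ such that, for all large enough $k$,
$$\sum_{s=1}^La_sy_{k+s}\ \hbox{ is $j$-exact}\qquad\hbox{and}\qquad\frac1\kappa\sum_{s=1}^La_sz_{k+s}\ \hbox{ is $j$-flat.}$$
\end{lemm}

\pf By Ramsey's theorem we may assume that for every $N$ the norms $\norm{y_{k_1}+\cdots+y_{k_N}}$, where $k_1<\cdots<k_N$, converge to a limit $\Phi(N)$ as $k_1\to\infty$. The function $\Phi$ is non-decreasing and $\Phi(1)=1$.

The sequences $\pi_k=(\omega_i(y_k)+\omega_i(z_k))_i$ are bounded in $\ell_2$. So we may also assume that they converge coordinatewise to some $\pi\in\ell_2$, and that there are successive finite intervals $\Gamma_k$ such that the restriction of $\pi_k-\pi$ to $\N\setminus\Gamma_k$ has $\ell_2$-norm at most $2^{-k}$.

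For every $M\ge2$ there is $N$ with $\Phi(MN)>M\Phi(N)/2$. Otherwise $\Phi(M^s)\le(M/2)^s$ for all $s$, so that $\Phi(N)\le MN^{1-1/\log_2M}$ for all $N$. But by Lemma \ref{lower}, $\Phi(n_i)\ge n_i/m_i^2=n_i^{1-1/(5m_i)}$ for all regular $i$, which is a contradiction.

Fix a regular $j$, and put $p_1=j+1$. Given $p_t$, where $t\le n$, let $M_t=n_{p_t}m_{p_t}^2$. Choose $N_t$ with $\Phi(M_tN_t)>M_t\Phi(N_t)/2$, and then $p_{t+1}>p_t$ with
$$N_t\Big(\sum_{i\ge p_{t+1}}\pi(i)^2\Big)^{1/2}\le\frac1{4m^2}.$$
Let $L=\sum_tM_tN_t$. Given $k$, divide $\{k+1,\ldots,k+L\}$ into intervals $F_1<\cdots<F_n$ with $|F_t|=M_tN_t$, and put
$$v_t=\frac1{2M_t\Phi(N_t)}\sum_{h\in F_t}y_h,\qquad v'_t=\frac1{2\kappa M_t\Phi(N_t)}\sum_{h\in F_t}z_h .$$
The coefficients $a_s$ of $x=\frac mn\sum v_t$ do not depend on $k$. For large $k$, both $v_t$ and $v'_t$ are $M_t$-averages, and $\norm{v_t}>1/4$.

Let $G_t=[p_t,p_{t+1})\cup\bigcup_{h\in F_t}\Gamma_h$. For large $k$ these sets are pairwise disjoint. By (\ref{average}), $\omega_i(v_t)\le2/m_i$ for $i<p_t$. So the indices $j<i<p_t$ contribute at most $4/m_{j+1}\le1/(2m^2)$ to the $\ell_2$-norm of $(\omega_i(v_t))_i$. The coefficients of $v_t$ have sum at most $N_t$, so the indices $i\ge p_{t+1}$ outside $G_t$ contribute at most $1/(4m^2)+N_t2^{-k}$. The same bounds hold for $v'_t$. Thus $(v_t)$ and $(v'_t)$ are $j$-rapid for large $k$.

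It remains to find a witness. We have $\norm{v_t}_\infty\le1/M_t<1/4$, and the indices $i\le j$ contribute at most $\sum_i2/m_i\le1/16$ to the $\ell_2$-norms in (\ref{implicit}). So there is a form $\gamma_t$ with $\gamma_t(v_t)\ge1/8$ whose root is a mixing node with children of index greater than $j$. By (F1), all its special nodes have index greater than $j$. After restricting $\gamma_t$ to $\supp v_t$, the form $g=\frac1m\sum_t\gamma_t$ is a witness for $x$. \pff

\section{Equivalence along chains and sequential minimality.}

\begin{prop}\label{equivalence}
Let $C_1<C_2<\cdots$ be finite intervals, and let $j_k=\rho(C_1,\ldots,C_{k-1})$. Let $x_k$ and $y_k$ be $j_k$-exact vectors supported in $C_k$. Then for all $(a_k)\in c_{00}$,
$$\Big\|\sum a_kx_k\Big\|\le36\Big\|\sum a_ky_k\Big\| .$$
By symmetry, $(x_k)$ and $(y_k)$ are equivalent.
\end{prop}

\pf We may assume that $a_k\ge0$, and that $a_k=0$ for $k>K$. Let $g_k$ be a witness for $y_k$, and fix a form $f$. For $k\le K$, apply Lemma \ref{flat}(c) to $f$ and $x_k$, obtaining $\xi_k\in\supp x_k$ and $\B_k$. Each $\B_k$ is stacked, by (i). Both $(\xi_k)$ and $(j_k)$ are strictly increasing.

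Call a node of $f$ {\em retained} if it is an ancestor of a member of some $\B_k$. Assume for now that there are such nodes. We build $f'$ from $f$ in three steps.
\begin{itemize}
\item Delete the nodes which are not retained. In particular all leaves are deleted.
\item Give each $\beta\in\B_k$ copies of the children of $g_k$, with their subtrees, as new children. Raise the grade of $\beta$ by $1$.
\item Raise by $1$ the grade of each retained child of a special node.
\end{itemize}
The nodes in the second step have indices in $3\N+2$, and those in the third have indices in $3\N+1$. So no grade is raised twice.

\medskip

We first check that $f'$ is a tree. For a retained node $\alpha$, let $D(\alpha)$ be the set of $k$ such that $\alpha$ is an ancestor of a member of $\B_k$. The new support of $\alpha$ is contained in $\bigcup_{k\in D(\alpha)}\supp y_k$, while its old range contains $\xi_k$ for every $k\in D(\alpha)$. Hence the retained children of a weighted node have successive sets $D(\cdot)$, and therefore successive new supports.

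If $\gamma$ is a retained child of $\beta\in\B_k$ and $k'\in D(\gamma)$, then $j_k<j_{k'}$ by (ii), so $k<k'$. Thus the new children of $\beta$ precede the retained ones. There are at most $n_{j_k}$ new children, which the raised grade allows. So $f'$ is a tree.

The special nodes in $g_k$ have index greater than $j_k$. By (ii), it follows that $f'$ satisfies (F1). These nodes also keep property (F2).

\medskip

We next check (F2) at a retained special node, for which we keep the old code. Let $\psi$ be a retained child of it. In $f$, the node $\psi$ has some grade $r$, and is anchored by $r$ chains to the corresponding set $A$ of the code. Keep these chains, and their attachments to retained nodes. Add the chain $(C_1,\ldots,C_K)$, and attach $C_k$ to the members of $\B_k$ which lie below $\psi$. They form a stacked set and have the correct index $j_k$.

Every leaf of $f'$ below $\psi$ lies in the subtree of a new child of some $\beta\in\B_k$, where $\beta$ is strictly below $\psi$. Its position is in $C_k$. Let $V$ be the union of $C_k$ and of the old cells attached to ancestors of $\beta$ in $\psi$. Let $J$ be the maximal interval of $A\cup V$ which contains $C_k$. It is enough to show that $J$ meets $A$.

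Suppose it does not. The two integers adjacent to $J$ lie outside $A\cup V$. Let $\ell$ be a leaf of $f$ below $\beta$ whose position is in $\supp x_k$, and hence in $J$. The interval which joins it to $A$ in Definition \ref{anchor} contains one of these two integers. That integer therefore belongs to an old cell attached to an ancestor of $\ell$ strictly below $\beta$.

At most $2r$ old cells contain one of the two integers. Since the sets $\St(C)$ are stacked, each such cell is attached within the subtree of at most one child of $\beta$. So at most $2r$ children of $\beta$ in $f$ have supports meeting $\supp x_k$. This contradicts (iii). We conclude that $f'$ is a form.

\medskip

We now compare $f$ and $f'$. Along any branch, the nodes whose grade was raised have distinct indices. For members of the sets $\B_k$ this follows from (ii). For children of special nodes it follows from (F1), because the index of such a child exceeds that of its parent.

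By (\ref{lambda}), and since $\prod_{i\ge1}(1-2^{-i})>1/4$, the product $c(\beta)\lambda_\beta$ computed in $f'$ is at least a quarter of its value in $f$, for every $\beta\in\B_k$. The new children of $\beta$ have sum $m_{j_k}g_k$. So, with coefficients and factors computed in $f$,
$$f'(y_k)\ge\frac1{32}\,m_{j_k}\sum_{\beta\in\B_k}c(\beta)\lambda_\beta .$$
Hence $f(x_k)\le32f'(y_k)+13/m_{j_k}$. If no node is retained, this holds with $f'=0$.

Let $y=\sum a_ky_k$. As $\norm{y_k}\ge1/8$, we have $a_k\le8\norm y$. Using $\sum_i1/m_i\le1/32$, we obtain
$$f\Big(\sum a_kx_k\Big)\le32f'(y)+\frac{13\cdot8}{32}\norm y\le36\norm y .$$
\pff

\begin{coro}\label{seqmin}
Every block subspace $W$ of $X$ contains a seminormalized block sequence $(x_s)$ such that every block subspace $Y$ of $X$ contains a block sequence equivalent to a subsequence of $(x_s)$. In particular $X$ is sequentially minimal and quasi-minimal.
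\end{coro}

\pf By Lemma \ref{pattern} with $z_k=y_k$, every block subspace contains $j$-exact vectors supported arbitrarily far out, for every regular $j$. Their norms lie between $1/8$ and $4$. Enumerate all chains as $H_1,H_2,\ldots$. Choose $x_1<x_2<\cdots$ in $W$ such that $x_s$ is $\rho(H_s)$-exact and is supported after the cells of $H_s$.

Given $Y$, we define $s_k$, $y_k$ and $C_k$ by induction. Let $s_k$ be such that $H_{s_k}=(C_1,\ldots,C_{k-1})$. Choose a $\rho(H_{s_k})$-exact vector $y_k\in Y$ supported after these cells. Let $C_k$ be the least interval containing the supports of $x_{s_k}$ and $y_k$. The $C_k$ are successive, so $(s_k)$ is increasing. By Proposition \ref{equivalence}, $(x_{s_k})$ is equivalent to $(y_k)$. \pff

\section{Subsequences which are not subsequentially minimal.}

We first choose the subsequence and the intervals of Theorem \ref{main}(b). The aim is that a chain should only rarely reach an endpoint of $I_k$ with a cell whose index matters for $z_k$.

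\begin{lemm}\label{gaps}
Every normalized block sequence has a subsequence $(z_k)$ for which there are successive intervals $I_k=[q_k^-,q_k^+]\supset\ran z_k$, whose union has infinite complement, with the following property.

For every $\eta>0$ there is $k_0$ such that, in every chain, one can set aside at most one cell so that at most two pairs $(k,C)$ satisfy all of these conditions: $k\ge k_0$, $C$ is a cell not set aside, $C$ contains an endpoint of $I_k$, and $\omega_{\ind C}(z_k)>\eta$.
\end{lemm}

\pf Let $R$ be the set of values of $\rho$. For a normalized $u\in c_{00}$, the numbers $\omega_i(u)$, $i\in R$, are positive, and the sum of their squares is at most $1$. So we may enumerate $R$ as $j(u,1),j(u,2),\ldots$ in non-increasing order of $\omega_i(u)$, and then
\begin{equation}\label{rank}
\omega_{j(u,s)}(u)\le s^{-1/2}.
\end{equation}
For $i,i'\in R$, the chain $\rho^{-1}(i')$ has at most one cell of index $i$. Let $E(i,i')$ be the maximum of that cell, or $0$ if there is none.

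Let $(u_h)$ be the given sequence. Passing to a subsequence, we may assume that for all $i\in R$ and $s\in\N$ the limits
$$w_i=\lim_h\omega_i(u_h),\qquad E_s(i)=\lim_hE(i,j(u_h,s))\in\{0,1,\ldots,\infty\}$$
exist. Note that $\sum w_i^2\le1$.

Put $q_0^+=0$. At step $k$, let $q_k^-=q_{k-1}^++2$, and take for $z_k$ a term $u_h$ supported after $q_k^-$, with $h$ so large that the following hold.
\begin{itemize}
\item[(1)] $\omega_i(z_k)\le w_i+1/k$ whenever $i=\rho(H)$ for one of the finitely many chains $H$ whose cells lie in $[1,q_k^-]$.
\item[(2)] Whenever $k'<k$, $s,s'\le k'$ and $i=j(z_{k'},s)$, the number $E(i,j(z_k,s'))$ equals $E_{s'}(i)$ if the latter is finite, and exceeds $q_k^-$ otherwise.
\end{itemize}
Then choose $q_k^+$ larger than $\max\supp z_k$ and larger than each finite number of the form $E_{s'}(j(z_k,s))$ with $s,s'\le k$. The integers $q_k^++1$ lie in none of the intervals.

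Given $\eta$, take $k_0\ge\max(\eta^{-2},2/\eta)$ such that $w_i\le\eta/2$ for all $i\in R$ with $i>q_{k_0}^-$. In a given chain, set aside the first cell which meets $[q_{k_0}^-,\infty)$, if there is one. Call a pair $(k,C)$ {\em bad} if it satisfies the conditions in the statement.

Let $(k,C)$ be bad. Then $C$ comes after the cell set aside, so $\ind C>q_{k_0}^-$. If $C$ contained $q_k^-$, the cells before it would lie in $[1,q_k^-]$, and condition (1) above would give $\omega_{\ind C}(z_k)\le\eta$. Hence $C$ contains $q_k^+$ but not $q_k^-$. It follows that distinct bad pairs have distinct $k$ and distinct cells. Also, by (\ref{rank}), $\ind C=j(z_k,s)$ for some $s\le k_0$.

Suppose that $(k,C)$, $(k',C')$ and $(k'',C'')$ are bad, with $k<k'<k''$. Then $C<C'<C''$. Write $i=\ind C=j(z_k,s)$ and $\ind C''=j(z_{k''},s'')$, where $s,s''\le k_0\le k$. Since $C$ precedes $C''$ in the chain,
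$$\max C=E(i,j(z_{k''},s'')).$$
We apply condition (2) at step $k''$. If $E_{s''}(i)$ is finite, then $\max C=E_{s''}(i)<q_k^+$, although $q_k^+\in C$. If it is infinite, then $\max C>q_{k''}^->q_{k'}^+$, although $C<C'$ and $q_{k'}^+\in C'$. So there are at most two bad pairs. \pff

In the next two statements, $(z_k)$ and $(I_k)$ are as in Lemma \ref{gaps}.

\begin{lemm}\label{blind}
Let $\eta>0$, and let $k_0$ be given by Lemma \ref{gaps}. Let $u=\sum_{k\in F}a_kz_k$, where $F\subset[k_0,\infty)$ is finite and $a_k>0$. Let $A$ be a finite set disjoint from $\bigcup_{k\in F}I_k$. If $\psi$ is a form with regular root of index $p\in3\N+1$, and $\psi$ is anchored to $A$, then
$$\psi(u)\le\frac{2^{p+1}}{m_p}\Big(3\norm u+2\eta\sum_{k\in F}a_k\Big).$$
\end{lemm}

\pf Let $r$ be the grade of the root and $\lambda$ its factor, and fix $r$ chains which anchor $\psi$. For each of their cells $C$ put $f_C=\sum_{\alpha\in\St(C)}c(\alpha)\alpha$. The root is not in $\St(C)$, because $p$ is not a value of $\rho$. So $\St(C)$ lies in the subtree of one child of the root, and Lemma \ref{stack} gives
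$$f_C(y)\le2\lambda\,\omega_{\ind C}(y)\le2\lambda\norm y\qquad(y\in c_{00}).$$

Let $\ell$ be a leaf whose position is in $\supp z_k$, with $k\in F$. An interval joining it to $A$ contains an endpoint of $I_k$. That endpoint is not in $A$, so it is in $V(\ell)$. Therefore $\psi(z_k)\le\sum f_C(z_k)$, where the sum is over the cells of the $r$ chains which contain an endpoint of $I_k$.

Multiply by $a_k$, sum over $k\in F$, and consider the contribution of one chain. The cell set aside contributes at most $f_C(u)\le2\lambda\norm u$. Each of the at most two bad pairs contributes at most $2\lambda a_k\le2\lambda\norm u$. For each $k$ there are at most two other terms, and each is at most $2\lambda\eta a_k$. So the chain contributes at most $2\lambda(3\norm u+2\eta\sum a_k)$. Finally $r\lambda\le2^p/m_p$, by (\ref{lambda}). \pff

\begin{prop}\label{rigid}
Let $N\subset\N$ be infinite. Then $(z_k)_{k\in N}$ is not equivalent to any normalized block sequence supported outside $\bigcup_{k\in N}I_k$.
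\end{prop}

\pf Suppose that $(y_k)_{k\in N}$ is such a sequence, and that each of the two sequences dominates the other with constant $\kappa\ge1$. Shrinking $N$, we may assume that the conclusion of Lemma \ref{pattern} holds for them. Fix a special index $l$, and write $m=m_l$, $n=n_l$ and $Q=Q_l$.

We construct $x_1<\cdots<x_n$ in the span of the $y_k$. We let $u_i$ be the vector with the same coefficients on the $z_k$, and put $A_i=\supp x_i$ and $v_i=u_i/(4\kappa)$. At step $i$, let
$$p_i=\sigma(l;A_1,\ldots,A_{i-1}).$$
Take the coefficients $a_1,\ldots,a_L$ which Lemma \ref{pattern} provides for $p_i$, and put $\eta=1/(2\sum a_s)$. Only then place these coefficients on consecutive terms of $(y_k)_{k\in N}$. We place them after $x_{i-1}$, beyond the $k_0$ associated with $\eta$, and so far out that $x_i$ is $p_i$-exact and $u_i/\kappa$ is $p_i$-flat.

By Lemma \ref{flat}, $\norm{v_i}\le1$ and
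\begin{equation}\label{off}
\Big(\sum_{h>l,\ h\ne p_i}\omega_h(v_i)^2\Big)^{1/2}\le\frac2{m_{l+1}} .
\end{equation}
By Lemma \ref{blind}, every form $\psi$ with regular root of index $p_i$ which is anchored to $A_i$ satisfies
\begin{equation}\label{on}
\psi(v_i)\le\frac{2^{p_i+1}}{m_{p_i}}\cdot\frac{12\kappa+1}{4\kappa}\le\frac{2^{p_i+3}}{m_{p_i}} .
\end{equation}

Let $g_i$ be a witness for $x_i$. It has grade $0$ and is supported in $A_i$, so it is anchored to $A_i$. Its special nodes have index greater than $p_i>l$. Thus $\frac1m\sum g_i$ is a form with special root of index $l$, and
\begin{equation}\label{big}
\Big\|\sum_{i=1}^nx_i\Big\|\ge\frac n{8m}.
\end{equation}

We turn to the upper estimate for $v=\sum v_i$. The $p_i$ are distinct, so by (\ref{off}) the sequence $(v_i)$ is $l$-rapid, with $G_i=\{p_i\}$. Let $\beta=\frac1m\sum_{h\in I}\psi_h$ be any form with special root of index $l$, and let $A'_1,\ldots,A'_n$ be its code. We bound $\sum_{h,i}\psi_h(v_i)$.

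By (\ref{off}), the pairs $(h,i)$ for which the index of $\psi_h$ differs from $p_i$ contribute at most $2n^2/m_{l+1}\le1$ in total. If the index of $\psi_h$ equals $p_i$, then $h=i$ and $(A'_1,\ldots,A'_{i-1})=(A_1,\ldots,A_{i-1})$, since $\sigma$ is injective. At most one such $i$ has $A'_i\ne A_i$, and it contributes at most $1$. For the others (\ref{on}) applies, and their total is at most $\sum_{p>l}2^{p+3}/m_p\le1$. Hence $\beta(v)\le3/m\le1$.

Lemma \ref{rapid} and (\ref{room}) now give
$$\norm v\le Q+\frac{3n}{m^2}+2Q\sqrt n\le\frac{4n}{m^2}.$$
Therefore $\norm{\sum x_i}\le\kappa\norm{\sum u_i}\le16\kappa^2n/m^2$. Comparing with (\ref{big}), we get $m_l\le128\kappa^2$. This is false for large $l$. \pff

\medskip

We can now finish the proof of Theorem \ref{main}. Part (a) is Corollary \ref{seqmin}.

For reflexivity, suppose that $X$ contains $c_0$ or $\ell_1$. Then some normalized block sequence is equivalent to the unit vector basis of that space, and so are all its seminormalized block sequences. Apply Lemma \ref{gaps} to it, and let
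$$Y=\Big[e_n: n\notin\bigcup_{k\in\N}I_k\Big].$$
By Corollary \ref{seqmin}, $Y$ contains a normalized block sequence equivalent to a seminormalized block sequence of $(z_k)$, and hence to $(z_k)$ itself. This contradicts Proposition \ref{rigid}. So $X$ is reflexive.

For (b), normalize the given block sequence and take $(z_k)$ and $(I_k)$ from Lemma \ref{gaps}. Suppose that $U$ embeds $[z_k]_{k\in N}$ into $[e_n: n\notin\bigcup_{k\in N}I_k]$. By reflexivity, $(Uz_k)_{k\in N}$ is weakly null. So for some infinite $N'\subset N$, the sequence $(z_k)_{k\in N'}$ is equivalent to a normalized block sequence supported outside $\bigcup_{k\in N}I_k$. This contradicts Proposition \ref{rigid} applied to $N'$.

For (c), note that a normalized basic sequence in $X$ is weakly null. So it has a subsequence $(x_k)$ which is equivalent to a block sequence $(z_k)$ as in Lemma \ref{gaps}. Define $Y$ as above. By the proof of (b), no subsequence of $(x_k)$ spans a space which embeds into $Y$. Let $N\subset\N$ be infinite. Since $X$ is quasi-minimal, $[x_k]_{k\in N}$ has a subspace $Z$ which embeds into $Y$. Then $Z$ contains no copy of the span of a subsequence of $(x_k)_{k\in N}$. Hence $(x_k)_{k\in N}$ is not subsequentially minimal, and Theorem \ref{main} is proved.

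\medskip

Following \cite{FR}, a basis $(e_n)$ is {\em tight} if for every infinite dimensional Banach space $E$ there are successive intervals $I_k$ such that $E$ does not embed into $[e_n: n\notin\bigcup_{k\in N}I_k]$ for any infinite $N$. The spaces of type (5) in the list of \cite{FR} are those which have an unconditional basis and are tight and sequentially minimal.

\begin{coro}
The space $X$ is of type (5). This class therefore contains both a space with a basis all of whose subsequences are subsequentially minimal, namely Tsirelson's space, and a space in which no basic sequence has this property.
\end{coro}

\pf Only the tightness of $X$ remains to be checked. If $E$ does not embed into $X$, any intervals will do. Otherwise $E$ contains a copy of a block subspace of $X$, and we use the intervals which Theorem \ref{main}(b) gives for its block basis. \pff

We end with a comment on the mixing nodes. They provide the $\ell_2$-bound on $(\omega_i(x))_i$ which is used in Lemmas \ref{pattern} and \ref{gaps}. In Schlumprecht's space there is no such bound, and the vectors of Kutzarova and P.-K. Lin \cite{KL} are almost normed by arbitrarily many widely separated weights at once. In our setting, a vector of that kind could carry the indices of all the chains which precede it, and the proof of Lemma \ref{gaps} would break down.

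Our arguments rely throughout on unconditionality, and they do not control the local structure of $X$. This leaves the following question.

\begin{ques}
Is there a sequentially minimal space with property (c) of Theorem \ref{main} which is hereditarily indecomposable? Is there one which is uniformly convex?
\end{ques}

\end{document}
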